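\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mz}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Truncation and the shape theorem for long-range percolation by counting contours}
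\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{12.5cm}{\textbf{Abstract.}
We give short proofs of two theorems of B\"aumler on supercritical long-range percolation on $\Z^d$, $d\geq 2$. If the connection probabilities are $\mathcal{O}(\|x-y\|^{-2d})$, then an infinite cluster survives the removal of all sufficiently long edges. If they are $\mathcal{O}(\|x-y\|^{-s})$ with $s>2d$, then the balls of the graph metric have a deterministic limit shape. Both results are deduced from a Peierls estimate for the coarse-grained boundary of a cluster, which holds in the whole supercritical phase. No dynamic renormalization and no results on supercritical finite-range percolation are used.}
\end{center}

\section{Introduction}

Let $J:\Z^d\setminus\{\mz\}\to[0,\infty)$ be a summable function, called the \textbf{kernel}, and let $\beta>0$. In long-range percolation, each pair $\{x,y\}$ of distinct points of $\Z^d$ forms an open edge with probability $1-e^{-\beta J(x-y)}$, independently of the other pairs. The law of this random graph is denoted by $\p_{\beta,J}$ or $\p_\beta$. The kernel is \textbf{symmetric} if it is invariant under signed permutations of the coordinates, and \textbf{irreducible} if its support generates $\Z^d$. With $K_x$ the open cluster of $x$, the critical value is
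\[
\beta_c(J)=\inf\{\beta>0:\p_{\beta,J}(|K_\mz|=\infty)>0\}.
\]
For an irreducible kernel and $\beta>\beta_c(J)$, there is almost surely exactly one infinite cluster \cite{AKN,BK}, which we call $\cC_\infty$.

The \textbf{chemical distance} $D(x,y)$ is the least number of edges in an open path from $x$ to $y$, and is infinite if there is no such path. For kernels of order $\|x\|^{-s}$, it grows polylogarithmically in $\|x-y\|$ when $d<s<2d$ \cite{Biskup}. For $s>2d$, Berger \cite{Berger04} (see also \cite{Luchtrath}) proved that
\begin{equation}\label{eq:berger}
\liminf_{x\to\infty}\frac{D(\mz,x)}{\|x\|}>0\quad\text{almost surely.}
\end{equation}
Since deleting edges increases distances, \eqref{eq:berger} holds for all $\beta$ whenever $J(x)=\mathcal{O}(\|x\|^{-s})$ with $s>2d$. Berger conjectured a matching upper bound on the infinite cluster. B\"aumler \cite{Baumler} proved it, in the stronger form of a shape theorem.

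\subsection{Main results}

We give new proofs of the two main results of \cite{Baumler}, Theorems 1.1 and 1.3 there, under the same hypotheses. For $x\in\R^d$, let $[x]\in\Z^d$ be defined by $x\in[x]+[-\frac12,\frac12)^d$. Let $\hat x$ be the point of $\cC_\infty$ closest to $[x]$ in the $\infty$-norm, with ties broken lexicographically. Set
\[
\hat D(x,y)=D(\hat x,\hat y)\qquad\text{and}\qquad \hat B_t(\mz)=\{z\in\R^d:\hat D(\mz,z)\leq t\}.
\]

\begin{theorem}\label{theo:shape}
Let $d\geq2$ and $s>2d$. Let $J$ be a symmetric and irreducible kernel with $J(x)=\mathcal{O}(\|x\|^{-s})$, and let $\beta>\beta_c(J)$. There is a deterministic norm $\mu$ on $\R^d$ such that, for every $x\in\R^d$,
\begin{equation}\label{eq:shape1}
\lim_{n\to\infty}\frac{\hat D(\mz,nx)}{n}=\mu(x)\quad\text{almost surely and in $L_1$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:shape2}
\lim_{n\to\infty}\ \sup_{x\in\R^d:\|x\|\geq n}\frac{|\hat D(\mz,x)-\mu(x)|}{\|x\|}=0\quad\text{almost surely.}
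\end{equation}
If $\cB_\mu$ is the closed unit ball of $\mu$ and $\eps\in(0,1)$, then almost surely, for all large $t$,
\begin{equation}\label{eq:shape3}
(1-\eps)\cB_\mu\subset\frac{\hat B_t(\mz)}{t}\subset(1+\eps)\cB_\mu .
\end{equation}
\end{theorem}

As in \cite{Baumler}, the proof uses a finite-range infinite cluster inside $\cC_\infty$. Its existence is the second result. Write $J_N(x)=J(x)\one_{\{\|x\|\leq N\}}$.

\begin{theorem}\label{theo:trunc}
Let $d\geq2$, let $J$ be a symmetric and irreducible kernel with $J(x)=\mathcal{O}(\|x\|^{-2d})$, and let $\beta>\beta_c(J)$. Then $\p_{\beta,J_N}(|K_\mz|=\infty)>0$ for some $N\in\N$. In other words, $\beta_c(J_N)\to\beta_c(J)$ as $N\to\infty$.
\end{theorem}

Truncation was proved by Meester and Steif \cite{MS} for exponentially decaying probabilities, and by Berger \cite{Berger02} for power laws with $d<s<2d$. The proofs in \cite{MS,Baumler} use the dynamic renormalization of Grimmett and Marstrand \cite{GM}: a cluster is steered from box to box, and one keeps track of the information revealed along the way. Pei \cite{Pei} uses an exploration of this type to exclude percolation at $\beta_c$ for kernels with faster decay, with the gluing inequality conjectured in \cite{KN} in place of sprinkling. M\"onch \cite{Monch} recently proved truncation for all summable invariant kernels with connected support on transitive graphs of superlinear growth. His proof extends the mid-ball exploration of Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion \cite{DERST} and runs it inside an induction over scales. His theorem is much more general than Theorem \ref{theo:trunc}, and we do not recover that generality.

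Our proof of Theorem \ref{theo:trunc} works at a single scale and has no exploration. We look at the final cluster $K$, and call a site of a coarse lattice occupied if $K$ has many points near it. We show that a prescribed set $\gamma$ of coarse edges lies in the boundary of the occupied set with probability at most $\eps^{|\gamma|}$ (Proposition \ref{prop:peierls}). The theorem follows by summing over contours. The estimate comes from Lemma \ref{lem:glue}, which allows us to treat $K$ as a deterministic set at the price of lowering $\beta$ once, for all edges of $\gamma$ simultaneously. The two orders of conditioning in that lemma are taken from Hutchcroft \cite[Proposition 2.1]{Hutchcroft} and \cite[Section 2]{DERST}, and they also appear in \cite{Monch}. What we add is to apply them to arbitrary stopping sets, and to a target that depends on the contour.

The same two statements give Theorem \ref{theo:shape}. The proof in \cite{Baumler} relies on finite-range versions of several deep nearest-neighbor results, among them the Antal--Pisztora estimate \cite{AP,CT}, the Kesten--Zhang bound \cite{KZ}, and percolation in quadrants. We need none of these. We show that $\hat D(\mz,e)$ has a moment of order $p>d$ for each unit lattice vector $e$. That such a moment yields a shape theorem is known from the work of Boivin \cite{Boivin} and Bj\"orklund \cite{Bjorklund}, and we include the short argument.

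Apart from textbook tools (the Harris--FKG inequality, zero-one laws and ergodic theorems), we quote two results. Uniqueness of the infinite cluster makes $\hat D$ finite, and \eqref{eq:berger} shows that $\mu$ is nondegenerate. Both are also inputs in \cite{Baumler}.

\subsection{Organization}

Section \ref{sec:trunc} contains the Peierls estimate and the proof of Theorem \ref{theo:trunc}. In Section \ref{sec:shape} we state the moment bound, derive Theorem \ref{theo:shape} from it, and then prove it.

\subsection{Notation}

The Euclidean norm is $\|\cdot\|$. We put $B_r(x)=\{y\in\Z^d:\|x-y\|_\infty\leq r\}$ and $B_r=B_r(\mz)$. Diameters refer to the $\infty$-norm. An edge is any pair of distinct vertices, and a \textbf{lattice edge} is a pair of nearest neighbors. An edge \textbf{touches} a set if it has an endpoint in it. We write $A\nsim B$ if no open edge joins $A$ to $B$, and $J(A,B)=\sum_{x\in A,y\in B}J(x-y)$. The constants $c,C\in(0,\infty)$ may change from line to line.

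We identify a configuration with its set of open edges. It has \textbf{rates} $w$ if the edges $e$ are open independently with probabilities $1-e^{-w(e)}$. Taking the union of independent configurations adds their rates.

For an irreducible kernel and $r\in\N$, there is $r'\geq r$ such that, for every $\beta>0$, the event
\[
\{x\text{ is connected within }B_{r'}(x)\text{ to every vertex of }B_r(x)\}
\]
has positive probability. We fix such an $r'$, and call $x$ an \textbf{$r$-seed} if this event occurs.

\section{The proof of Theorem \ref{theo:trunc}}\label{sec:trunc}

In the first lemma, $I\leq J$ are arbitrary nonnegative functions on the edges, with finite sum at each vertex. Let $0<\alpha<\beta$, let $\xi$ and $\zeta$ be independent configurations with rates $\alpha I$ and $\beta J-\alpha I$, and let $\omega=\xi\cup\zeta$. A set of vertices $S=S(\omega)$ is a \textbf{stopping set} if, for each finite $R$, the event $\{S=R\}$ is determined by the edges touching $R$. An example is the union of the clusters meeting a fixed set.

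\begin{lemma}\label{lem:glue}
Let $T\subset\Z^d$ be a random set independent of $(\xi,\zeta)$, and let $G$ be the union of the $\xi$-clusters that meet $T$. For every stopping set $S$ and every family $\cS$ of finite sets,
\[
\p\big(S\in\cS,\ S\cap G=\emptyset,\ S\nsim G\text{ in }\omega\big)\leq\sup_{R\in\cS}\p(R\cap G=\emptyset)^{1-\alpha/\beta}.
\]
The same holds if $G$ is the union of the infinite $\xi$-clusters.
\end{lemma}

\begin{proof}
In the second case put $T=\emptyset$. Let $\cE$ be the event on the left, let $q=\sup_{R\in\cS}\p(R\cap G=\emptyset)$, and let $W=I(S,G)$ be the total $I$-weight of the edges between $S$ and $G$. By H\"older's inequality,
\[
\p(\cE)\leq\E\big[\one_\cE\, e^{(\beta-\alpha)W}\big]^{\alpha/\beta}\ \E\big[\one_\cE\, e^{-\alpha W}\big]^{1-\alpha/\beta}.
\]
We show that the first expectation is at most $1$ and the second is at most $q$.

For the first, let $\omega'$ be $\omega$ without the edges touching $G$, and let $S'=S(\omega')$. On $\cE$, the configurations $\omega$ and $\omega'$ agree on the edges touching $S$, so $S'=S$. Condition on $T$, on $\xi$, and on the edges of $\zeta$ that do not touch $G$. This determines $G$ and $S'$. The event $\cE$ requires that $S'$ is finite and disjoint from $G$, and that $S'\nsim G$ in $\zeta$. As the rates of $\zeta$ are at least $(\beta-\alpha)I$, it has conditional probability at most $e^{-(\beta-\alpha)I(S',G)}$. This gives the first bound.

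For the second, let $G_R$ be defined like $G$, but in the graph from which the finite set $R$ has been deleted. Then $R\cap G=\emptyset$ if and only if $R\cap T=\emptyset$ and $R\nsim G_R$ in $\xi$, and in this case $G=G_R$. In particular,
\[
\p(R\cap G=\emptyset)=\E\big[\one_{\{R\cap T=\emptyset\}}e^{-\alpha I(R,G_R)}\big].
\]
The event $\{S=R\}$ is independent of $(T,G_R)$, so
\[
\E\big[\one_\cE\, e^{-\alpha W}\big]\leq\sum_{R\in\cS}\p(S=R)\,\E\big[\one_{\{R\cap T=\emptyset\}}e^{-\alpha I(R,G_R)}\big]\leq q.\qedhere
\]
\end{proof}

For the rest of this section, $J$ is a kernel as in Theorem \ref{theo:trunc}. Given a scale $n\in\N$, we attach to each $v\in\Z^d$ the Euclidean balls
\[
Q_v=\{x\in\Z^d:\|x-nv\|\leq8d^2n\},\qquad U_v=\{x\in\Z^d:\|x-nv\|\leq16d^2n\}.
\]
If $u$ and $v$ are nearest neighbors, then $Q_v\subset U_u$. Given $k\in\N$, we also \textbf{mark} each vertex with probability $1/k$, independently of everything else.

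The next lemma uses seeds and the square-root trick as in \cite{GM}, and it uses the decay of $J$ in the same way as \cite[Section 2]{Baumler}. The overlap and the roundness of the balls $Q_v$ make steering unnecessary.

\begin{lemma}\label{lem:step}
Let $\alpha>\beta_c(J)$ and $\delta\in(0,1)$. There is $k\geq2$ such that, for all large $n$, all nearest neighbors $u,v$, and all $A\subset Q_u$ with $|A|\geq k$,
\[
\p_\alpha\big(A\text{ is connected within $U_u$ to a marked vertex of }Q_v\big)\geq1-\delta.
\]
\end{lemma}

\begin{proof}
Let $M=2^dd!$ be the number of signed permutations. Fix $\alpha'\in(\beta_c(J),\alpha)$, and choose $r$ with $\p_{\alpha'}(B_r\nleftrightarrow\infty)<(\delta/2)^M$. Write the configuration as the union of two independent ones, with parameters $\alpha'$ and $\alpha-\alpha'$.

A set of at least $k$ points contains at least $k/(4r'+1)^d$ points $a$ whose boxes $B_{r'}(a)$ are disjoint. So we can fix $k$ such that each such set contains an $r$-seed of the second configuration with probability at least $1-\delta/2$. For large $n$ we have $B_{r'}(a)\subset U_u$ for all $a\in Q_u$. After conditioning on the second configuration, it therefore suffices to prove that, for every $a\in Q_u$,
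\begin{equation}\label{eq:step}
\p_{\alpha'}\big(B_r(a)\text{ is not connected within $U_u$ to a marked vertex of }Q_v\big)\leq\delta/2.
\end{equation}
Let $m=2dn$, $O_m=\{y\in\Z^d:\|y\|\leq m\}$ and $H=O_{2m}\setminus O_m$. For $X\subset\Z^d$, put
\[
f(X)=\p_{\alpha'}\big(B_r\text{ is not connected within $O_{2m}$ to a marked vertex of }X\big).
\]
Since $a+O_{2m}\subset U_u$, the probability in \eqref{eq:step} is at most $f(Q_v-a)$.

\emph{The images of $Q_v-a$ under the signed permutations cover $H$.} Let $y\in H$ and $z=nv-a$, so that $2dn<\|y\|\leq4dn$ and $\|z\|\leq8d^2n+n$. We need a signed permutation $g$ with $\|z-gy\|\leq8d^2n$. If $\|z\|\leq4d^2n$, any $g$ works. Otherwise $\|y\|\leq\|z\|/d$. By matching the largest coordinates and all signs, we find $g$ with $\langle gy,z\rangle\geq\|y\|_\infty\|z\|_\infty\geq\|y\|\|z\|/d$. Then
\[
\|z-gy\|^2\leq\|z\|^2-\frac{\|y\|\|z\|}{d}\leq\Big(\|z\|-\frac{\|y\|}{2d}\Big)^2\leq(8d^2n)^2,
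\]
as required. The function $f$ is invariant under signed permutations, so the Harris--FKG inequality gives $f(Q_v-a)^M\leq f(H)$.

\emph{For large $n$ we have $f(H)\leq(\delta/2)^M$.} Let $\cF_m$ be generated by the edges inside $O_m$, and let $\Lambda_m$ be the set of vertices connected to $B_r$ within $O_m$. Then
\[
\p_{\alpha'}(B_r\nleftrightarrow\infty\mid\cF_m)\geq\exp\big(-\alpha'J(\Lambda_m,O_m^c)\big).
\]
By L\'evy's zero-one law, $J(\Lambda_m,O_m^c)\to\infty$ almost surely on $\{B_r\leftrightarrow\infty\}$. The hypothesis $J(x)=\mathcal{O}(\|x\|^{-2d})$ implies $\sup_mJ(O_m,O_{2m}^c)<\infty$. Hence also $J(\Lambda_m,H)\to\infty$ on this event. Given $\cF_m$, the events that $y$ is marked and has an open edge to $\Lambda_m$ are independent for $y\in H$. Their probabilities are
\[
k^{-1}\big(1-e^{-\alpha'J(\Lambda_m,\{y\})}\big)\geq cJ(\Lambda_m,\{y\}),
\]
where $c$ does not depend on $m$, because $J(\Lambda_m,\{y\})\leq\sum_xJ(x)$. Therefore
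\[
\limsup_{n\to\infty}f(H)\leq\limsup_{n\to\infty}\E_{\alpha'}\big[e^{-cJ(\Lambda_m,H)}\big]\leq\p_{\alpha'}(B_r\nleftrightarrow\infty)<(\delta/2)^M.
\]
This proves \eqref{eq:step}.
\end{proof}

We can now prove the Peierls estimate.

\begin{proposition}\label{prop:peierls}
Let $\beta>\beta_c(J)$ and $\eps\in(0,1)$. There is $k$ such that the following holds for all large $n$. Let $A\subset\Z^d$ be finite, let $F$ be a set of edges, and let $K$ be the set of vertices connected to $A$ by open edges in $F$. Call $v\in\Z^d$ \textbf{occupied} if $|K\cap Q_v|\geq k$. Let $\gamma$ be a finite set of lattice edges such that $F$ contains all edges inside $U_u$, for every endpoint $u$ of an edge in $\gamma$. Then
\[
\p_\beta\big(K\text{ is finite and each edge of $\gamma$ has exactly one occupied endpoint}\big)\leq\eps^{|\gamma|}.
\]
\end{proposition}

\begin{proof}
There is $L=L(d)$ such that $\gamma$ contains $j\geq|\gamma|/L$ edges $\{u_i,v_i\}$ for which the sets $U_{u_i}\cup U_{v_i}$ are pairwise disjoint. Fix $\alpha\in(\beta_c(J),\beta)$, choose $\delta$ with $2e\,\delta^{1-\alpha/\beta}\leq\eps^L$, and take $k$ and $n$ from Lemma \ref{lem:step}. There are $2^j$ ways to specify the occupied endpoints of these edges. So it suffices to show that $\p_\beta(\cE)\leq(e\,\delta^{1-\alpha/\beta})^j$, where $\cE$ is the event that $K$ is finite, all $u_i$ are occupied, and no $v_i$ is occupied.

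Let $T$ be the set of marked vertices in $Q_{v_1}\cup\dots\cup Q_{v_j}$. On $\cE$, the set $K$ has at most $(k-1)j$ points in this union. The marks are independent of $K$, and $(1-1/k)^{k-1}\geq e^{-1}$, so
\[
e^{-j}\,\p_\beta(\cE)\leq\p(\cE,\ K\cap T=\emptyset).
\]
Apply Lemma \ref{lem:glue} with both weight functions equal to $J\one_F$, with $S=K$, and with $\cS$ the family of finite sets that have at least $k$ points in each $Q_{u_i}$. If $K\cap T=\emptyset$, then $K\cap G=\emptyset$ and $K\nsim G$, since $K$ is a union of $\omega$-clusters. For $R\in\cS$, apply Lemma \ref{lem:step} to each of the sets $R\cap Q_{u_i}$. The $j$ resulting events depend on the edges and marks in the disjoint sets $U_{u_i}$, so $\p(R\cap G=\emptyset)\leq\delta^j$. Hence $\p(\cE,\ K\cap T=\emptyset)\leq\delta^{j(1-\alpha/\beta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:trunc}]
Apply Proposition \ref{prop:peierls} with $\eps=1/12$, and with $n$ so large that $|Q_\mz|\geq k$. Let $A=Q_\mz$, and let $F$ consist of the edges of Euclidean length at most $N=32d^2n$. If $K$ is finite, then the occupied set is finite and contains $\mz$. In the plane $\Z^2\times\{0\}^{d-2}$, the origin is then surrounded by a dual circuit that crosses only lattice edges with exactly one occupied endpoint. At most $\ell4^\ell$ dual circuits of length $\ell$ surround the origin, so
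\[
\p_\beta(|K|<\infty)\leq\sum_{\ell\geq1}\ell\,4^\ell\,12^{-\ell}=\frac34 .
\]
Thus some vertex of $Q_\mz$ lies in an infinite cluster with positive probability under $\p_{\beta,J_N}$. By translation invariance, so does the origin.
\end{proof}

\begin{remark}
The proof also works if $F$ is restricted to the edges inside $\Z^2\times[-N,N]^{d-2}$. For the nearest-neighbor kernel, it therefore gives the slab theorem of \cite{GM}.
\end{remark}

\section{A shape theorem for the long-range percolation metric}\label{sec:shape}

Throughout this section, $J$ and $\beta$ are as in Theorem \ref{theo:shape}. The theorem will follow from one moment bound.

\begin{proposition}\label{prop:moment}
For every $p\in(0,s-d)$ and every nearest neighbor $e$ of the origin, $\E_\beta[\hat D(\mz,e)^p]<\infty$.
\end{proposition}

To prove it, we split the configuration into two parts. By Theorem \ref{theo:trunc}, we can fix $\alpha<\beta$ and $N$ such that $I=J_N$ is irreducible and $\alpha>\beta_c(I)$. Let $\xi$ and $\zeta$ be independent with rates $\alpha I$ and $\beta J-\alpha I$, so that $\omega=\xi\cup\zeta$ has law $\p_{\beta,J}$. Let $G\subset\cC_\infty$ be the union of the infinite $\xi$-clusters. The distance $D$ always refers to $\omega$.

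\begin{proposition}\label{prop:backbone}
There is $c>0$ such that, for all large $t\in\N$:
\begin{itemize}
\item[(a)] $\p(R\cap G=\emptyset)\leq\exp(-t^c)$ for every $R\subset\Z^d$ with $|R|\geq t$;
\item[(b)] with probability at least $1-\exp(-t^c)$, all $x,y\in G\cap B_t$ satisfy $D(x,y)\leq|B_{5t}|$.
\end{itemize}
\end{proposition}

Both propositions are proved in Section \ref{sec:props}.

\subsection{Proof of Theorem \ref{theo:shape}}

\begin{proof}[Proof of Theorem \ref{theo:shape} given Proposition \ref{prop:moment}]
As $s>2d$, we can fix $p\in(d,s-d)$. For $x\in\Z^d$, let $X_x$ be the maximum of $\hat D(x,y)$ over the nearest neighbors $y$ of $x$. The map $x\mapsto\hat x$ commutes with lattice translations, so the field $(X_x)$ is stationary, and $\E[X_\mz^p]<\infty$.

\emph{Equicontinuity.} We follow the usual proof of Morrey's inequality. Let $u,v\in B_\ell$ with $r=\|u-v\|_\infty\geq1$, and pick $w$ uniformly in $B_r(u)$. Join each $z\in\{u,v\}$ to $w$ by a self-avoiding lattice path that stays within bounded distance of the segment $[z,w]$. This path lies in $B_{Cr}(z)$. It visits $x$ only if $w$ lies in a cone with apex $z$ and aperture $C/(1+\|x-z\|)$, which has probability at most $C(1+\|x-z\|)^{1-d}$. We average the inequality $\hat D(u,v)\leq\hat D(u,w)+\hat D(v,w)$ over $w$ and apply H\"older's inequality. Since $p>d$, this gives
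\[
\hat D(u,v)\leq C\sum_{z\in\{u,v\}}\ \sum_{x\in B_{Cr}(z)}\frac{X_x}{(1+\|x-z\|)^{d-1}}\leq Cr^{1-d/p}\Big(\sum_{x\in B_{C\ell}}X_x^p\Big)^{1/p}.
\]
By the ergodic theorem for $\Z^d$-actions \cite{Krengel}, the last sum is almost surely $\mathcal{O}(\ell^d)$. Put $f_t(x)=\hat D(\mz,tx)/t$ for real $t>0$. It follows that almost surely, for every $L$, there is $Z_L<\infty$ with
\begin{equation}\label{eq:holder}
|f_t(x)-f_t(y)|\leq Z_L\big(\|x-y\|+1/t\big)^{1-d/p}\qquad\text{for all $t\geq1$ and }x,y\in[-L,L]^d.
\end{equation}

\emph{Convergence.} Let $x\in\Q^d$, and let $q\geq1$ be an integer with $qx\in\Z^d$. By Kingman's subadditive ergodic theorem \cite{Kingman}, $f_t(x)$ converges almost surely to a constant as $t\to\infty$ along multiples of $q$. The identity
\begin{equation}\label{eq:scaling}
f_t(\lambda x)=\lambda f_{\lambda t}(x),\qquad\lambda>0,
\end{equation}
and \eqref{eq:holder} extend this convergence to real $t\to\infty$. By \eqref{eq:holder} again, almost surely $f_t$ converges uniformly on compact sets to a deterministic continuous function $\mu$. For each $x$, the sequence $f_n(x)$ is bounded in $L_p$ by the triangle inequality, so \eqref{eq:shape1} holds. Uniform convergence on the unit sphere and \eqref{eq:scaling} give \eqref{eq:shape2}.

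\emph{The limit is a norm.} By \eqref{eq:scaling}, $\mu$ is positively homogeneous. For $y,z\in\Z^d$, stationarity gives $\E f_n(-z)=\E f_n(z)$ and $\E f_n(y+z)\leq\E f_n(y)+\E f_n(z)$. By homogeneity and continuity, $\mu$ is a seminorm on $\R^d$. Now let $z\neq\mz$. The law of $\hat x-[x]$ does not depend on $x$, so $\widehat{nz}/n\to z$ in probability, and hence almost surely along a subsequence. On the event $\{\mz\in\cC_\infty\}$, which has positive probability, we have $f_n(z)=D(\mz,\widehat{nz})/n$. So \eqref{eq:berger} implies $\mu(z)>0$.

Finally, \eqref{eq:shape2} shows that almost surely there is $Z<\infty$ with $|\hat D(\mz,x)-\mu(x)|\leq\frac\eps2\mu(x)+Z$ for all $x\in\R^d$. This yields \eqref{eq:shape3}.
\end{proof}

\subsection{Proofs of the Propositions}\label{sec:props}

We need a $d$-dimensional substitute for dual circuits. Call two lattice edges adjacent if they lie on a common unit square, and call a set of lattice edges \textbf{linked} if it is connected for this relation. The following lemma is standard, and the parity argument in its proof is due to Tim\'ar \cite{Timar}. Connectivity of vertex sets refers here to lattice edges.

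\begin{lemma}\label{lem:contour}
Let $V\subset\Z^d$ be a cube, let $\Gamma\subset V$, and let $h\geq1$ be an integer. If $\Gamma$ and $V\setminus\Gamma$ both contain a connected set of diameter at least $h$, then there is a linked set of $h$ lattice edges in $V$, each with exactly one endpoint in $\Gamma$.
\end{lemma}

\begin{proof}
Let $X$ be the component of $\Gamma$ containing the first set, and let $Y$ be the component of $V\setminus X$ containing the second. Both $Y$ and $V\setminus Y$ are connected. Let $\Pi$ be the set of lattice edges between them. Each edge of $\Pi$ joins $X$ to $Y$, so it has exactly one endpoint in $\Gamma$.

Suppose that $\Pi$ splits into nonempty parts $\Pi_1,\Pi_2$ such that no unit square meets both. Each unit square of $V$ has an even number of edges in $\Pi$, and hence in $\Pi_1$. These squares generate the cycles of $V$ modulo $2$, so every cycle has an even number of edges in $\Pi_1$. But as $Y$ and $V\setminus Y$ are connected, some cycle has exactly one edge in each of $\Pi_1$ and $\Pi_2$. So $\Pi$ is linked.

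If $|\Pi|<h$, then $\Pi$ lies in a box $W$ of diameter less than $h$. Since $d\geq2$, the set $V\setminus W$ is connected, so it lies in $Y$ or in $V\setminus Y$. The other of these two sets lies in $W$, although both have diameter at least $h$. Hence $|\Pi|\geq h$, and $\Pi$ has a linked subset of size $h$.
\end{proof}

An \textbf{$N$-path} is a sequence of vertices, open or not, whose steps have Euclidean length at most $N$. The next lemma says that a large $\xi$-cluster comes close to every long $N$-path.

\begin{lemma}\label{lem:dense}
There are $b\in\N$ and $c>0$ such that, for all large $t\in\N$, the following event $\cD_t$ has probability at least $1-e^{-c\sqrt t}$. Whenever $\pi$ and $\pi'$ are $N$-paths in $B_{4t}$ of diameter at least $\sqrt t$, and $\pi$ is $\xi$-open, the $\xi$-cluster of $\pi$ within $B_{5t}$ comes within distance $b$ of $\pi'$.
\end{lemma}

\begin{proof}
There is $\Delta=\Delta(d)$ such that any cube $V$ contains at most $|V|\Delta^h$ linked sets of $h$ lattice edges. Apply Proposition \ref{prop:peierls} to the kernel $I$, the parameter $\alpha$ and $\eps=1/(2\Delta)$. Fix the resulting $k$ and an admissible $n\geq kN$. Put $b=9d^2n$, $h=\lfloor\sqrt t/n\rfloor$ and $V=\{v\in\Z^d:\|nv\|_\infty\leq4t+n\}$. For large $t$, we have $U_v\subset B_{5t}$ for all $v\in V$.

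Suppose that $\cD_t$ fails for $\pi$ and $\pi'$, and let $K$ be the $\xi$-cluster of $\pi$ within $B_{5t}$. The set
\[
V(\pi)=\{v\in\Z^d:\|nv-y\|_\infty\leq n\text{ for some }y\in\pi\}\subset V
\]
is connected and has diameter at least $h$, and the same is true of $V(\pi')$. For large $t$, the cluster $K$ has at least $k$ vertices, so it has at least $k$ vertices within distance $kN\leq n$ of each of its points. Thus every site of $V(\pi)$ is occupied by $K$. No site of $V(\pi')$ is occupied, because $K$ stays at distance more than $b$ from $\pi'$. By Lemma \ref{lem:contour}, there is a linked set $\gamma$ of $h$ lattice edges in $V$, each with exactly one occupied endpoint.

We now use Proposition \ref{prop:peierls}, with $A$ a single vertex of $B_{5t}$ and $F$ the set of edges inside $B_{5t}$. Summing over $A$ and $\gamma$ gives $\p(\cD_t^c)\leq|B_{5t}|\,|V|\,2^{-h}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:backbone}]
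(a) Suppose that $\cD_t$ occurs and that the $\xi$-cluster of $\mz$ leaves $B_t$. Taking for $\pi'$ a lattice segment in the boundary of $B_{4t}$, we see that the cluster also leaves $B_{2t}$. Applying this at the scales $r,2r,4r,\dots$ gives, for large $r$,
\begin{equation}\label{eq:finite}
\p(\text{the $\xi$-cluster of $\mz$ leaves $B_r$ and is finite})\leq\sum_{i\geq0}e^{-c\sqrt{2^ir}}\leq Ce^{-c\sqrt r}.
\end{equation}
Now let $|R|\geq t$ and $r=\lfloor t^{1/(d+1)}\rfloor$. We can choose $j=\lceil cr\rceil$ points $x\in R$ whose boxes $B_{r+N}(x)$ are disjoint. The events that the $\xi$-cluster of $x$ leaves $B_r(x)$ are then independent, and each has probability at least $\theta=\p(\mz\in G)>0$. By \eqref{eq:finite},
\[
\p(R\cap G=\emptyset)\leq(1-\theta)^j+Cje^{-c\sqrt r},
\]
which proves (a).

(b) Condition on a configuration $\xi\in\cD_t$, and let $x,y\in G\cap B_t$. Take $\xi$-open paths from $x$ and from $y$, stopped when they first leave $B_{3t}$. By considering concentric annuli, we find $c\sqrt t$ subpaths of the path from $y$ that have diameter at least $\sqrt t$ and mutual distances at least $\sqrt t$. Since $\cD_t$ occurs, each of them contains a vertex $y_i$ such that $B_b(y_i)$ meets the $\xi$-cluster of $x$ within $B_{5t}$.

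If some $y_i$ is a $b$-seed in $\zeta$, then $x$ and $y$ are $\omega$-connected within $B_{5t}$, and so $D(x,y)\leq|B_{5t}|$. For large $t$, these seed events are conditionally independent and have a fixed positive probability. So they all fail with probability at most $e^{-c\sqrt t}$. A union bound over $x$ and $y$ proves (b).
\end{proof}

It remains to join an arbitrary point of $\cC_\infty$ to $G$. For this we use Lemma \ref{lem:glue} a second time.

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Fix $\kappa>0$, let $\ell\in\N$ be large, and put $t=\lceil\ell^\kappa\rceil$. Fix an enumeration of $\Z^d$. For $x\in\Z^d$, put $x_1=x$, and let $x_{i+1}$ be the first vertex outside $\{x_1,\dots,x_i\}$ that has an $\omega$-open edge to this set. Stop when $t$ vertices have been chosen, or when there is no such vertex. The set $S_x$ of chosen vertices is a stopping set. It is $\omega$-connected, and $|S_x|=t$ if $x\in\cC_\infty$. Consider three events:
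\begin{itemize}
\item[(i)] for all $z\in B_{3t\ell}$, the box $B_t(z)$ meets $G$, and any two points of $G\cap B_{3t}(z)$ are at chemical distance at most $|B_{15t}|$;
\item[(ii)] for all $x\in\cC_\infty\cap B_{t+1}$, the set $S_x$ meets $G$ or has an open edge to $G$;
\item[(iii)] for all $x\in B_{t+1}$, every open edge touching $S_x$ has length at most $\ell$.
\end{itemize}
By Proposition \ref{prop:backbone}, the probability that (i) fails decays faster than any power of $\ell$. The same holds for (ii), by Proposition \ref{prop:backbone}(a) and Lemma \ref{lem:glue} with $\cS$ the family of sets of size $t$.

If (iii) fails for $x$, consider the first $x_i$ that is an endpoint of an open edge longer than $\ell$. This edge does not touch $\{x_1,\dots,x_{i-1}\}$, while $x_i$ is determined by the edges that do. By independence, (iii) fails with probability at most
\[
|B_{t+1}|\;t\sum_{\|z\|>\ell}\beta J(z)\leq Ct^{d+1}\ell^{d-s}.
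\]

Suppose that all three events occur. By (i), the points $\hat\mz$ and $\hat e$ lie in $B_{t+1}$. By (ii) and (iii), they are within chemical distance $t$ of points $g,g'\in G\cap B_{3t\ell}$, respectively. Join $g$ to $g'$ by a lattice path in $B_{3t\ell}$ with at most $6dt\ell$ steps, and choose a point of $G\cap B_t(z)$ for each intermediate vertex $z$. By (i), this gives $D(g,g')\leq6dt\ell\,|B_{15t}|$. Hence $\hat D(\mz,e)\leq Ct^{d+1}\ell$. We have shown that, for all large $\ell$,
\[
\p_\beta\big(\hat D(\mz,e)>C\ell^{1+(d+1)\kappa}\big)\leq C\ell^{\,d-s+(d+1)\kappa}.
\]
Since $\kappa>0$ was arbitrary, all moments of order less than $s-d$ are finite.
\end{proof}

\end{document}
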